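# A short proof of the asymptotic formula for distinct parts partitions without sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Mahlburg and Nataraj found an asymptotic formula for the number of partitions of $n$ into distinct parts, no $k$ of which are consecutive integers. We give a short, self-contained proof for every $k\ge2$, with the exact constant. It uses the midpoint rule, two limits of moment generating functions, and one conditioning argument. It needs no $q$-series identity, modular transformation or Tauberian theorem.

## 1. The theorem and its history

Fix $k\ge2$. Call a finite set $\lambda$ of positive integers *admissible* if it does not contain $k$ consecutive integers, and write $|\lambda|$ for the sum of its elements. Let $Q_k(n)$ be the number of admissible sets with $|\lambda|=n$.

Put
$$P(x)=1+x+\dots+x^{k-1},\qquad f(a)=\int_a^\infty\log P(e^{-t})\,dt\quad(a\ge0).$$
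Since $xP(x)$ increases from $0$ to $k$ on $[0,1]$, there is a unique $w\in(0,1)$ with $wP(w)=1$. Write $w=e^{-L}$. Then
$$f'(L)=-\log P(w)=-L,\qquad f''(L)=\frac{wP'(w)}{P(w)}>0. \tag{1}$$
Define the positive constants
$$A=\tfrac12L^2+f(L),\qquad B=1+f''(L).$$

**Theorem** (Bringmann–Mahlburg–Nataraj [4, Theorem 1.2]). *For every $k\ge2$, as $n\to\infty$,*
$$Q_k(n)\sim\frac{A^{1/4}}{2\sqrt{\pi B}\;n^{3/4}}\,e^{2\sqrt{An}}.$$

In [4] the formula is written as
$$Q_k(n)\sim\frac{\sqrt\pi\,g_k(v_k)^{1/4}}{\sqrt{-g_k''(v_k)}\;n^{3/4}}\,e^{2\sqrt{g_k(v_k)n}}.$$
Here $g_k(u)=-2\pi^2u^2+\operatorname{Li}_2(e^{2\pi iu})-\frac1k\operatorname{Li}_2(e^{2\pi iku})$, and $v_k$ is the purely imaginary number for which $e^{2\pi iv_k}$ is the root of $x^{k+1}-2x+1$ in $(0,1)$.

The two statements are the same. Indeed $x^{k+1}-2x+1=(1-x)(1-xP(x))$, so $v_k=iL/2\pi$. Termwise integration of $\log P(e^{-t})=\log(1-e^{-kt})-\log(1-e^{-t})$ gives $g_k(ia/2\pi)=\frac12a^2+f(a)$. Hence $g_k(v_k)=A$ and $-g_k''(v_k)=4\pi^2B$.

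### Previous work

The case $k=2$ concerns the Rogers–Ramanujan partitions and is due to Lehner [11]. Choi, Kim and Lovejoy [5] treat an analogue for overpartitions. For general $k$, the only proof of the Theorem that I know is the one in [4]. It has four stages:

1. Find a double $q$-hypergeometric series for the generating function.
2. Write this series as a contour integral of a theta function and quantum dilogarithms.
3. Apply the modular inversion of the theta function and the saddle point method.
4. Prove that $Q_k(n)$ is monotone and apply Ingham's Tauberian theorem [10].

The last stage needs more than is written in [4], where Ingham's theorem is quoted with an asymptotic hypothesis for real $q$ only. Bringmann, Jennings-Shaffer and Mahlburg [3, §§1 and 3.2] later explained that this form of the theorem is false in general: a bound in complex sectors is also required. They note that the conclusions remain valid in the applications known to them. The analysis in [4] is restricted to real $q$ and does not contain the sector bound.

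### What is new

The contribution here is the proof, which replaces these stages by two short lemmas.

* Lemma 1 writes the generating function as an explicit factor times $\mathbb E\,e^{-Y^2/2}$, where $Y$ is asymptotically normal. The function $e^{-y^2/2}$ is bounded, so no tail estimate is needed.
* Lemma 2 bounds a characteristic function on the whole circle at once. It uses only the facts that admissibility is a local condition and that an isolated part is always allowed.

Fourier inversion and dominated convergence then give the Theorem. No result of [4] is used, and neither Ingham's theorem nor its sector bound is needed.

The underlying techniques are classical. Removing a staircase from a partition is used for these partitions in [4, §3.2]. Counting partitions through a local limit theorem is Khinchin's method; see [2, 8, 9, 12] for generating functions that are infinite products. Conditioning on the complement of well-separated blocks is an idea from the work of Dobrushin and Tirozzi [7] on Gibbs fields.

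Apart from basic analysis, we use only the following textbook fact [6].

**Continuity theorem.** *Let $v>0$. If real random variables $X_n$ satisfy $\mathbb E\,e^{-sX_n}\to e^{vs^2/2}$ for every $s\in[-1,1]$, then they converge in distribution to a centred normal variable $X$ of variance $v$. That is, $\mathbb E\,h(X_n)\to\mathbb E\,h(X)$ for every bounded continuous function $h$.*

Throughout, $q=e^{-\varepsilon}$ with $\varepsilon>0$, constants may depend on $k$, and
$$C(q)=\sum_{n\ge0}Q_k(n)q^n\le\prod_{j\ge1}(1+q^j)<\infty .$$

## 2. The generating function for real $q$

**Lemma 1.** *As $\varepsilon\to0^+$, we have $C(e^{-\varepsilon})\sim B^{-1/2}e^{A/\varepsilon}$.*

*Proof.* Given positive integers $\lambda_1<\dots<\lambda_m$, put $\mu_i=\lambda_i-(i-\frac12)$. This lowers the sum by $m^2/2$ and turns runs of consecutive integers into runs of equal numbers. So admissible sets with $m$ elements correspond bijectively to multisets of $m$ numbers from $\{\frac12,\frac32,\dots\}$ in which every multiplicity is less than $k$. Therefore
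$$C(q)=\sum_{m\ge0}b_m\,q^{m^2/2},\qquad\text{where}\qquad F(x)=\sum_{m\ge0}b_mx^m=\prod_{j\ge0}P\big(xq^{j+1/2}\big). \tag{2}$$
The coefficients $b_m$ depend on $q$ and are nonnegative.

We estimate $F$ by the midpoint rule. Let $\ell(t)=\log P(e^{-t})$, so that $\ell$ and $\ell''$ are $O(e^{-t})$ for $t\ge0$. If $I$ is an interval of length $\varepsilon$ with midpoint $t$, Taylor's formula gives $|\ell(t)-\varepsilon^{-1}\int_I\ell|\le\varepsilon\int_I|\ell''|$. Summing over the intervals $[a+j\varepsilon,\,a+(j+1)\varepsilon]$, $j\ge0$, we get
$$\log F(e^{-a})=\frac{f(a)}{\varepsilon}+O(\varepsilon),\qquad\text{uniformly for }a\ge0. \tag{3}$$

Now define random variables $M$ and $Y$ by
$$\mathbb P(M=m)=\frac{b_mw^m}{F(w)},\qquad Y=\frac{\varepsilon M-L}{\sqrt\varepsilon}.$$
Completing the square gives $q^{m^2/2}=e^{L^2/(2\varepsilon)}\,w^m\,e^{-(\varepsilon m-L)^2/(2\varepsilon)}$. By (2) and (3),
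$$C(q)=e^{L^2/(2\varepsilon)}F(w)\;\mathbb E\,e^{-Y^2/2}=e^{A/\varepsilon+O(\varepsilon)}\;\mathbb E\,e^{-Y^2/2}. \tag{4}$$

For fixed $s\in[-1,1]$, equation (3) and the identity $f'(L)=-L$ from (1) give
$$
\begin{aligned}
\mathbb E\,e^{-sY}&=e^{sL/\sqrt\varepsilon}\,\frac{F(e^{-L-s\sqrt\varepsilon})}{F(e^{-L})}\\
&=\exp\left(\frac{f(L+s\sqrt\varepsilon)-f(L)-f'(L)\,s\sqrt\varepsilon}{\varepsilon}+O(\varepsilon)\right)\longrightarrow e^{f''(L)s^2/2}.
\end{aligned}
$$
By the continuity theorem with $v=f''(L)$,
$$\mathbb E\,e^{-Y^2/2}\longrightarrow\frac1{\sqrt{2\pi v}}\int_{\mathbb R}e^{-y^2/2-y^2/(2v)}\,dy=\frac1{\sqrt{1+v}}=B^{-1/2}.$$
Together with (4), this proves the lemma. ∎

## 3. A bound for the characteristic function

Let $\Lambda$ be a random admissible set with $\mathbb P(\Lambda=\lambda)=q^{|\lambda|}/C(q)$, and let $N=|\Lambda|$. Then
$$\mathbb P(N=n)=\frac{Q_k(n)\,q^n}{C(q)}. \tag{5}$$

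**Lemma 2.** *There is a constant $c>0$ such that, for $0<\varepsilon\le1$ and $|\theta|\le\pi$,*
$$\big|\mathbb E\,e^{i\theta N}\big|\le\exp\left(-\frac{c\,\theta^2}{\varepsilon(\varepsilon^2+\theta^2)}\right).$$

*Proof.* Put $\delta_j=q^j(1-\cos j\theta)$ and $D=\sum_{j\ge1}\delta_j$. Summing geometric series gives
$$D=\frac1{1-q}-\operatorname{Re}\frac1{1-qe^{i\theta}}
=\frac{q(1+q)(1-\cos\theta)}{(1-q)\big((1-q)^2+2q(1-\cos\theta)\big)}
\ge\frac{2}{e\pi^2}\cdot\frac{\theta^2}{\varepsilon(\varepsilon^2+\theta^2)}.$$
Here we used $q\ge1/e$, $\;1-q\le\varepsilon$, and $2\theta^2/\pi^2\le1-\cos\theta\le\theta^2/2$. It therefore suffices to bound $|\mathbb E\,e^{i\theta N}|$ by $e^{-D/(64(k+2))}$.

Choose a residue class $J$ of positive integers modulo $k+2$ with $\sum_{j\in J}\delta_j\ge D/(k+2)$. For $j\in J$, call $\{j-1,j,j+1\}\setminus\{0\}$ the *block* at $j$. Any $k$ consecutive integers meet at most one block.

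Condition on the set $\Lambda_0$ of elements of $\Lambda$ that lie outside all blocks. Call a subset $S$ of a block *allowed* if $\Lambda_0\cup S$ is admissible. By the spacing of the blocks, a finite set that agrees with $\Lambda_0$ outside the blocks is admissible exactly when its intersection with each block is allowed. The weight $q^{|\lambda|}$ also factors over the blocks. So the intersections of $\Lambda$ with the blocks are conditionally independent, and each takes an allowed value $S$ with probability $p_S$ proportional to $q^{|S|}$.

The block at $j$ has at most eight subsets, each of weight $q^{|S|}\le1$. The empty set is allowed. So is $\{j\}$, because neither $j-1$ nor $j+1$ lies in $\Lambda_0$, and $k\ge2$. Thus $p_\varnothing\ge1/8$ and $p_{\{j\}}\ge q^j/8$, and for this block
$$
\begin{aligned}
\Big|\sum_Sp_S\,e^{i\theta|S|}\Big|^2&=1-\sum_{S,S'}p_S\,p_{S'}\Big(1-\cos\big(\theta|S|-\theta|S'|\big)\Big)\\
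&\le1-2p_\varnothing\,p_{\{j\}}(1-\cos j\theta)\le e^{-\delta_j/32}.
\end{aligned}
$$
Taking square roots and multiplying over $j\in J$ gives
$$\big|\mathbb E(e^{i\theta N}\mid\Lambda_0)\big|\le e^{-D/(64(k+2))}.$$
Averaging over $\Lambda_0$ completes the proof. ∎

## 4. Proof of the Theorem

Take $\varepsilon=\sqrt{A/n}$, with $n$ large enough that $\varepsilon<1$, and put $T=\varepsilon^{3/2}(N-n)$. For fixed $s\in[-1,1]$, equation (5) and Lemma 1 give
$$\mathbb E\,e^{-sT}=e^{sA/\sqrt\varepsilon}\,\frac{C\big(e^{-\varepsilon(1+s\sqrt\varepsilon)}\big)}{C(e^{-\varepsilon})}\sim\exp\left(\frac{As^2}{1+s\sqrt\varepsilon}\right)\longrightarrow e^{As^2}.$$
By the continuity theorem with $v=2A$, we have $\mathbb E\,e^{itT}\to e^{-At^2}$ for every real $t$.

Since $N$ is integer valued, Fourier inversion and the substitution $\theta=\varepsilon^{3/2}t$ give
$$\mathbb P(N=n)=\frac1{2\pi}\int_{-\pi}^{\pi}\mathbb E\,e^{i\theta(N-n)}\,d\theta=\frac{\varepsilon^{3/2}}{2\pi}\int_{|t|\le\pi\varepsilon^{-3/2}}\mathbb E\,e^{itT}\,dt.$$
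On this range $\varepsilon t^2=|\theta|^{2/3}|t|^{4/3}\le3|t|^{4/3}$, so Lemma 2 yields
$$\big|\mathbb E\,e^{itT}\big|\le\exp\left(-\frac{c\,t^2}{1+\varepsilon t^2}\right)\le\exp\left(-\frac{c\,t^2}{1+3|t|^{4/3}}\right).$$
The last function is integrable on $\mathbb R$ and does not depend on $n$. By dominated convergence,
$$\mathbb P(N=n)\sim\frac{\varepsilon^{3/2}}{2\pi}\int_{\mathbb R}e^{-At^2}\,dt=\frac{\varepsilon^{3/2}}{2\sqrt{\pi A}}.$$
Finally, by (5) and Lemma 1,
$$Q_k(n)=e^{n\varepsilon}\,C(e^{-\varepsilon})\,\mathbb P(N=n)\sim\frac{\varepsilon^{3/2}\,e^{n\varepsilon+A/\varepsilon}}{2\sqrt{\pi AB}}=\frac{A^{1/4}}{2\sqrt{\pi B}\;n^{3/4}}\,e^{2\sqrt{An}}.\qquad∎$$

## 5. The double series

The other theorem of [4], its Theorem 1.1, was not needed above. For completeness we deduce it from (2). This deduction is essentially the combinatorial proof in [4, §3.2], and we claim no novelty for it.

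Write $(y;q)_r=\prod_{i=0}^{r-1}(1-yq^i)$. Euler's identities [1, Corollary 2.2] state that, for $|y|<1$,
$$\frac1{(y;q)_\infty}=\sum_{r\ge0}\frac{y^r}{(q;q)_r},\qquad (y;q)_\infty=\sum_{j\ge0}\frac{(-1)^jq^{j(j-1)/2}y^j}{(q;q)_j}.$$
With $y=xq^{1/2}$ we have $F(x)=(y^k;q^k)_\infty/(y;q)_\infty$, and so
$$b_m=q^{m/2}\sum_{kj+r=m}\frac{(-1)^jq^{kj(j-1)/2}}{(q^k;q^k)_j\,(q;q)_r}.$$
Let $Q_k(m,n)$ count the admissible sets with $m$ elements and sum $n$. The bijection behind (2) shows that $\sum_nQ_k(m,n)q^n=b_mq^{m^2/2}$. Multiplying by $z^m$ and summing over $m$ gives
$$\sum_{m,n\ge0}Q_k(m,n)\,z^mq^n=\sum_{j,r\ge0}\frac{(-1)^j\,z^{kj+r}\,q^{\frac{(r+kj)(r+kj+1)}2+k\frac{j(j-1)}2}}{(q^k;q^k)_j\,(q;q)_r},$$
which is Theorem 1.1 of [4].
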